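\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[A short proof of parabolic nonexistence on graphs]{A short proof of nonexistence for parabolic problems with a potential on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Fujita-type theorem of Monticelli, Punzo and Somaglia for the inequality $u_t\geq\Delta u+vu^\sigma$ on weighted graphs. The test function is a convex, logarithmic function of a space-time distance. Convexity takes the place of all Taylor expansions, and the logarithm removes the need for a separate argument at the critical volume growth. The same computation allows an extra logarithmic factor in the volume condition, with an exponent that is optimal on $\mathbb Z^N$.
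\end{abstract}
\maketitle

\section{Introduction}

This note concerns nonnegative global solutions of
\begin{equation}\label{main}
u_t\geq\Delta u+vu^\sigma\quad\text{in }V\times(0,+\infty).
\end{equation}
Here $\sigma>1$, the potential $v=v(x,t)$ is positive, and $\Delta$ is the Laplacian of a weighted graph with vertex set $V$.

For the equation $u_t=\Delta u+u^\sigma$ in $\mathbb R^N$, nontrivial nonnegative global solutions exist exactly when $\sigma>1+\frac2N$. This goes back to Fujita \cite{F}, the critical exponent being settled in \cite{H,KST}. On Riemannian manifolds, Mastrolia, Monticelli and Punzo \cite{MMP} obtained nonexistence from a weighted space-time volume bound, which may contain a factor $(\log R)^{1/(\sigma-1)}$.

\medskip

On graphs, the stationary inequality was studied in \cite{GHS,MPS1,JS}, and the parabolic equation with $v\equiv1$ was treated by heat kernel methods in \cite{LW}. For $v\equiv1$ and classical supersolutions, Gu, Hao, Huang and Sun \cite{GHHS} have recently found a sharp integral criterion, by means of resolvent estimates and a decomposition of flows into paths. It requires no bound on the Laplacian of the distance, but does not cover a potential $v(x,t)$.

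For general $v$, Monticelli, Punzo and Somaglia \cite{MPS2} proved that \eqref{main} has only the trivial nonnegative solution if the Laplacian of the distance and the weighted volume of space-time annuli are suitably bounded (Theorem \ref{teo1} below). They use a $C^2$ cut-off equal to $1$ on a large space-time ball. Its Laplacian is estimated through three Taylor expansions, and a case analysis confines the remainder to an enlarged annulus. The conclusion then takes two passes: first $vu^\sigma$ is shown to be integrable, and then its integral is bounded by a power of its own tail. The extension to nonlinear diffusions by von Criegern \cite{C} rests on the same cut-off estimates and the same two passes.

\medskip

We prove the theorem of \cite{MPS2} in full, using instead the test function
\[
\varphi_n=\Big(1-\frac{\log\rho}{n}\Big)_+^{\frac{\sigma}{\sigma-1}},
\qquad \rho=1+t+d(x,x_0)^{1+\alpha},
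\]
where $\alpha$ is the exponent in the bound on the Laplacian of the distance. Since $\varphi_n$ is a \emph{convex} function of $\rho$, the error in the discrete chain rule has a favourable sign, and it need be neither estimated nor located. Since $\varphi_n$ decays logarithmically, one application of Young's inequality gives a bound that tends to zero even at the critical volume growth, and no second pass is needed. With an iterated logarithm, the argument also reaches the logarithmic factor of \cite{MMP} (Theorem \ref{teo2}).

The separate ingredients are known. Testing with a power of a cut-off and applying Young's inequality is the method of Baras--Pierre \cite{BP} and Mitidieri--Pohozaev \cite{MP}, and logarithmic cut-offs are a classical device for borderline capacity estimates. The convexity inequality \eqref{convex} is applied to powers of a cut-off in \cite{MPS2,JS,GHHS}, and the bound on $\Delta d^{1+\alpha}$ in our Step 1 is obtained in \cite[Remark 2.5]{MPS2} by Taylor's formula. We reprove both. The simplification comes from making the whole profile convex and logarithmic.

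\medskip

Section \ref{mr} contains the setting and the statements, and Section \ref{proofs} the proofs. An example showing optimality is given in Section \ref{ex}, and finite graphs are discussed in Section \ref{finite}.

\section{Assumptions and main results}\label{mr}

\subsection{The graph setting}
A \emph{weighted graph} $(V,\omega,\mu)$ consists of a countable set $V$, a function $\mu\colon V\to(0,+\infty)$, and a symmetric function $\omega\colon V\times V\to[0,+\infty)$ vanishing on the diagonal. We write $x\sim y$ if $\omega_{xy}>0$. The graph is \emph{locally finite} if every vertex has finitely many neighbours. Given a pseudo metric $d$ on $V$, we denote its balls by $B_R(x)$ and its \emph{jump size} by $j:=\sup_{x\sim y}d(x,y)$.

On $Q:=V\times[0,+\infty)$ we use the measure $\nu$ defined by
\[
\int_Q f\,d\nu:=\int_0^{+\infty}\sum_{x\in V}\mu(x)f(x,t)\,dt .
\]
A subset of $Q$ is called \emph{bounded} if it lies in $\Omega\times[0,T]$ for some finite $\Omega\subset V$ and some $T>0$.

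\subsection{The weighted Laplacian}
On a locally finite graph we set
\[
\Delta f(x):=\frac1{\mu(x)}\sum_{y\sim x}\omega_{xy}\,[f(y)-f(x)].
\]
By the symmetry of $\omega$, if $g$ has finite support then
\begin{equation}\label{parts}
\sum_{x\in V}\mu(x)g(x)\Delta f(x)=\sum_{x\in V}\mu(x)f(x)\Delta g(x).
\end{equation}
Let $F$ be convex on an interval containing the values of $f$, and differentiable at $f(x)$. Multiplying $F(f(y))-F(f(x))\geq F'(f(x))[f(y)-f(x)]$ by $\omega_{xy}/\mu(x)$ and summing over $y$, we get
\begin{equation}\label{convex}
\Delta (F\circ f)(x)\geq F'(f(x))\,\Delta f(x).
\end{equation}
For concave $F$ the inequality is reversed.

\subsection{Main results}
The notion of solution and the hypotheses are those of \cite{MPS2}.

\begin{definition}\label{def}
A function $u\colon Q\to[0,+\infty)$ is a nonnegative \emph{very weak solution} of \eqref{main} if
\begin{equation}\label{weak}
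\int_Q\big(\varphi\,\Delta u+vu^\sigma\varphi+u\varphi_t\big)\,d\nu+\sum_{x\in V}\mu(x)u(x,0)\varphi(x,0)\leq0
\end{equation}
for all $\varphi\geq0$ with bounded support such that $\varphi(x,\cdot)\in W^{1,1}([0,+\infty))$ for each $x\in V$.
\end{definition}

As usual, it is understood that the terms in \eqref{weak} are integrable, so that $u$ and $vu^\sigma$ are integrable on bounded sets. Functions that agree $\nu$-almost everywhere and at $t=0$ are identified, since \eqref{weak} does not distinguish them.

We assume that, for some constant $C_0>0$,
\begin{equation}\label{hyp}
\begin{aligned}
\text{(i)}\ \ &(V,\omega,\mu)\text{ is connected and locally finite;}\\
\text{(ii)}\ \ &\textstyle\sum_{y\sim x}\omega_{xy}\leq C_0\,\mu(x)\text{ for all }x\in V;\\
\text{(iii)}\ \ &d\text{ is a pseudo metric on $V$ with jump size }j<+\infty;\\
\text{(iv)}\ \ &\text{all balls of $d$ are finite sets;}\\
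\text{(v)}\ \ &\text{there are }x_0\in V,\ R_0>1,\ \alpha\in[0,1]\text{ such that }r:=d(\cdot,x_0)\\
&\text{satisfies }\Delta r\leq C_0\,r^{-\alpha}\text{ in }V\setminus B_{R_0}(x_0).
\end{aligned}
\end{equation}

\begin{theorem}[{\cite[Theorem 2.6]{MPS2}}]\label{teo1}
Let $(V,\omega,\mu)$ be an infinite graph satisfying \eqref{hyp}, let $\sigma>1$, and let $v\colon Q\to(0,+\infty)$. Fix $\theta_1\geq2$ and $\theta_2\geq1$ with $\theta_1/\theta_2\geq1+\alpha$, and put
\[
E_R:=\{(x,t)\in Q\colon R^{\theta_1}\leq r(x)^{\theta_1}+t^{\theta_2}\leq2R^{\theta_1}\}.
\]
If
\begin{equation}\label{vol}
\int_{E_R}v^{-\frac1{\sigma-1}}\,d\nu\leq CR^{\frac{(1+\alpha)\sigma}{\sigma-1}}\quad\text{for all }R\geq R_0,
\end{equation}
then the only nonnegative very weak solution of \eqref{main} is $u\equiv0$.
\end{theorem}

A small change in the test function gives the following improvement.

\begin{theorem}\label{teo2}
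Theorem \ref{teo1} remains true if \eqref{vol} is weakened to
\begin{equation}\label{vollog}
\int_{E_R}v^{-\frac1{\sigma-1}}\,d\nu\leq CR^{\frac{(1+\alpha)\sigma}{\sigma-1}}(\log R)^{\frac1{\sigma-1}}\quad\text{for all }R\geq R_0.
\end{equation}
\end{theorem}

\section{Proofs of the main results}\label{proofs}

From now on $s:=\frac{\sigma}{\sigma-1}$, so that $\frac1\sigma+\frac1s=1$ and $s-1=\frac s\sigma=\frac1{\sigma-1}$. The letters $C,c$ denote positive constants independent of the integers $n\geq1$ and $k\geq0$.

\begin{proof}[Proof of Theorem \ref{teo1}]
Let $\rho(x,t):=1+t+r(x)^{1+\alpha}$. By \eqref{hyp}-(iv), the sublevel sets of $\rho$ are bounded, and so is $K:=\{r^{\theta_1}+t^{\theta_2}<R_0^{\theta_1}\}$.

\smallskip
\emph{Step 1: there is $A>0$ such that $\rho_t+\Delta\rho\leq A$ in $Q$.}
For $x\notin B_{R_0}(x_0)$ we have $r(x)>1$, so \eqref{hyp} gives
\[
\Delta(r^2)(x)=2r(x)\Delta r(x)+\frac1{\mu(x)}\sum_{y\sim x}\omega_{xy}[r(y)-r(x)]^2\leq C_0(2+j^2)\,r(x)^{1-\alpha}.
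\]
As $p\mapsto p^{(1+\alpha)/2}$ is concave, \eqref{convex} yields
\[
\Delta(r^{1+\alpha})(x)\leq\tfrac{1+\alpha}2\,r(x)^{\alpha-1}\Delta(r^2)(x)\leq C_0(2+j^2).
\]
Only finitely many vertices remain, and $\rho_t=1$, so the claim follows.

\smallskip
\emph{Step 2: testing.}
The function $F_n(p):=\big(1-\frac1n\log p\big)_+^s$ is $C^1$ and convex on $(0,+\infty)$, being a nondecreasing convex $C^1$ function of the convex function $-\log p$. Moreover $F_n'(p)=-\frac s{np}F_n(p)^{1/\sigma}\leq0$. Hence $\varphi_n:=F_n(\rho)$ is an admissible test function, vanishing outside $\{\rho<e^n\}$, and by \eqref{convex} and Step 1
\[
-(\partial_t+\Delta)\varphi_n\leq-F_n'(\rho)\,(\rho_t+\Delta\rho)\leq\frac{sA}{n\rho}\,\varphi_n^{1/\sigma}\quad\text{in }Q.
\]
We insert $\varphi_n$ in \eqref{weak}, use \eqref{parts}, and drop the nonnegative initial term:
\[
\int_Qvu^\sigma\varphi_n\,d\nu\leq\int_{\{\rho<e^n\}}\frac{sA}{n\rho}\,u\,\varphi_n^{1/\sigma}\,d\nu .
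\]
On $K$ the last integrand is at most $sAu/n$. Outside $K$, Young's inequality bounds it by $\frac1\sigma vu^\sigma\varphi_n+C(n\rho)^{-s}v^{-1/(\sigma-1)}$. The integral on the left is finite, so we may absorb the first of these terms and obtain
\begin{equation}\label{key}
\int_Qvu^\sigma\varphi_n\,d\nu\leq\frac Cn\int_Ku\,d\nu+\frac C{n^s}\int_{\{\rho<e^n\}\setminus K}\rho^{-s}v^{-\frac1{\sigma-1}}\,d\nu .
\end{equation}

\smallskip
\emph{Step 3: counting annuli.}
The sets $E_{R_k}$ with $R_k:=2^{k/\theta_1}R_0$, $k\geq0$, cover $Q\setminus K$. Since $\rho\geq1$ and $\theta_2\leq\frac{\theta_1}{1+\alpha}$, we have $r^{\theta_1}+t^{\theta_2}\leq2\rho^{\theta_1/(1+\alpha)}$. As $\theta_1\geq1+\alpha$, it follows that
\begin{equation}\label{shell}
\rho\geq\tfrac12R_k^{1+\alpha}\geq\tfrac12\,2^{k/\theta_1}\quad\text{on }E_{R_k}.
\end{equation}
By \eqref{shell} and \eqref{vol}, each $E_{R_k}$ contributes at most $C$ to the last integral in \eqref{key}. By \eqref{shell} again, at most $Cn$ of these sets meet $\{\rho<e^n\}$. Therefore
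\begin{equation}\label{end}
\int_Qvu^\sigma\varphi_n\,d\nu\leq\frac Cn\int_Ku\,d\nu+\frac C{n^{s-1}}\longrightarrow0\quad\text{as }n\to\infty .
\end{equation}
Since $\varphi_n\uparrow1$ pointwise and $v>0$, monotone convergence gives $u=0$ $\nu$-almost everywhere. Then \eqref{weak} forces $u(\cdot,0)=0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
Keep $\rho$, $K$ and $R_k$ as above, and take instead
\[
F_n(p):=\Big(1-\frac{\log(1+\log p)}n\Big)_+^s,\qquad p\geq1 .
\]
This function is $C^1$ and convex, because $\log(1+\log p)$ is concave, and
\[
F_n'(p)=-\frac{s}{np(1+\log p)}\,F_n(p)^{1/\sigma}.
\]
Thus Step 2 gives \eqref{key} for $\varphi_n=F_n(\rho)$, with the last integral replaced by
\[
J_n:=\int_{\{1+\log\rho<e^n\}\setminus K}\rho^{-s}(1+\log\rho)^{-s}v^{-\frac1{\sigma-1}}\,d\nu .
\]
By \eqref{shell} we have $1+\log\rho\geq c(k+1)$ on $E_{R_k}$, while $\log R_k\leq C(k+1)$. Hence, by \eqref{shell} and \eqref{vollog}, the set $E_{R_k}$ contributes at most $C(k+1)^{-s}(k+1)^{s-1}=C/(k+1)$ to $J_n$, and it contributes nothing unless $c(k+1)<e^n$. Summing over $k$ gives $J_n\leq Cn$. So \eqref{end} holds again, and we conclude as before.
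\end{proof}

\section{Examples}\label{ex}

The power of the logarithm in \eqref{vollog} cannot be increased, as the integer lattice shows.

\begin{example}
Let $V=\mathbb Z^N$, with $\omega_{xy}=1$ if $|x-y|=1$ and $\omega_{xy}=0$ otherwise, $\mu\equiv2N$, and $d$ the Euclidean distance. Then $\Delta|x|^2=1$, so the concave form of \eqref{convex} gives $\Delta|x|\leq\frac1{2|x|}$ for $x\neq0$. Thus \eqref{hyp} holds with $x_0=0$, $R_0=2$ and $\alpha=1$. Take
\[
\sigma=1+\frac2N,\qquad v(x,t)=(\log(2+t))^{-\gamma},\qquad\gamma\geq0 .
\]
With $\theta_1=2$ and $\theta_2=1$ we have $E_R\subset\{|x|\leq\sqrt2R\}\times[0,2R^2]$, whence
\[
\int_{E_R}v^{-\frac1{\sigma-1}}\,d\nu\leq CR^{N+2}(\log R)^{\frac\gamma{\sigma-1}},\qquad N+2=\frac{2\sigma}{\sigma-1}.
\]
Nontrivial nonnegative solutions of \eqref{main} are therefore excluded by Theorem \ref{teo1} when $\gamma=0$, and by Theorem \ref{teo2} when $\gamma\leq1$.

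For $\gamma>1$ a solution is provided by the classical heat kernel construction (compare \cite{W}). Let $h(x,t)\geq0$ be the transition probability from $0$ to $x$ of the continuous-time simple random walk. It solves $h_t=\Delta h$, and by Fourier inversion
\[
h(x,t)\leq\frac1{(2\pi)^{N}}\int_{[-\pi,\pi]^N}e^{-\frac tN\sum_{i}(1-\cos\xi_i)}\,d\xi\leq C(1+t)^{-N/2}.
\]
Hence $vh^{\sigma-1}\leq b(t):=C(1+t)^{-1}(\log(2+t))^{-\gamma}$, and $b$ is integrable on $[0,+\infty)$. Put $a(t):=\varepsilon\big(1+\int_0^tb\big)$, with $\varepsilon>0$ so small that $a^\sigma\leq\varepsilon$ for all $t$. Then $u:=ah$ is nonnegative and nontrivial, and
\[
u_t-\Delta u=\varepsilon bh\geq a^\sigma vh^\sigma=vu^\sigma .
\]
\end{example}

\section{Finite graphs}\label{finite}

The companion result for finite graphs follows from the same estimate.

\begin{theorem}[{\cite[Theorem 5.2]{MPS2}}]
Let $(V,\omega,\mu)$ be a finite weighted graph, $\sigma>1$ and $v\colon Q\to(0,+\infty)$. If, for some $T_0>0$,
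\[
\int_{V\times[T,2T]}v^{-\frac1{\sigma-1}}\,d\nu\leq CT^{\frac\sigma{\sigma-1}}\quad\text{for all }T\geq T_0,
\]
then the only nonnegative very weak solution of \eqref{main} is $u\equiv0$.
\end{theorem}

\begin{proof}
The function $\rho:=1+t$ has bounded sublevel sets and satisfies $\rho_t+\Delta\rho=1$. So Step 2 of the proof of Theorem \ref{teo1} gives \eqref{key} with $K:=V\times[0,T_0)$. On $V\times[2^kT_0,2^{k+1}T_0]$ we have $\rho\geq2^kT_0$. Each of these sets therefore contributes at most $C$ to the last integral in \eqref{key}, and at most $Cn$ of them meet $\{\rho<e^n\}$. This yields \eqref{end}, and hence $u\equiv0$.
\end{proof}

\end{document}
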